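\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of parametric jet interpolation]{A short proof of the parametric jet-interpolation theorem for automorphisms of $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ugolini proved that jets at the points of a tame sequence in $\C^n$, $n>1$, which depend holomorphically on a Stein parameter and have nullhomotopic linear parts, are the jets of a holomorphic family of automorphisms. We give a short proof, including the volume preserving case, which does not use the solution of the holomorphic Vaserstein problem. Euler's method and an open mapping argument handle all points and all orders at once. The only nonelementary input is Grauert's theorem on vector bundles.
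\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $n>1$, the work of Rosay and Rudin \cite{RR} and the Anders\'en-Lempert theory \cite{A,AL,FR} show that holomorphic automorphisms of $\C^n$ can be made to satisfy a great variety of conditions; see \cite[Chapter 4]{Fbook}. One such condition is a prescribed Taylor polynomial. Forstneri\v c \cite{F99} realized any nondegenerate jet at one point, Buzzard and Forstneri\v c \cite{BF} did so along a tame sequence, and Varolin \cite{V} treated one point of a Stein manifold with the density property.

In this paper we give a new proof of the following theorem of Ugolini \cite[Theorem 1.1]{U}, in which the jets depend on a parameter.

\begin{theorem}\label{interpol}
Let $X$ be a finite dimensional Stein space and let $(a_j)_{j\in\N}$, $(b_j)_{j\in\N}$ be tame sequences in $\C^n$, $n>1$. For each $j\in\N=\{1,2,\dots\}$ let $m_j\in\N$, and let $P^j\colon X\to J^{m_j}_{a_j,b_j}(\C^n)$ be a holomorphic map with linear part $Q^j\colon X\to GL_n(\C)$. The following are equivalent.
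\begin{itemize}
\item[\rm(a)] There is a nullhomotopic holomorphic map $F\colon X\to\Aut(\C^n)$ with
\[
F_x(z)=P^j_x(z)+O(|z-a_j|^{m_j+1})\quad\text{as } z\to a_j,\qquad j\in\N,\ x\in X.
\]
\item[\rm(b)] Every $Q^j$ is nullhomotopic.
\end{itemize}
If {\rm(b)} holds, both sequences are very tame, and $JP^j_x(z)=1+O(|z-a_j|^{m_j})$ for all $j$ and $x$, then $F$ can be chosen with every $F_x$ volume preserving.
\end{theorem}

Here $J^m_{a,b}(\C^n)$ is the manifold of polynomial maps $P\colon\C^n\to\C^n$ of degree at most $m$ with $P(a)=b$ and $P'(a)$ invertible. We write $JP=\det P'$, and \emph{volume preserving} means $JF_x\equiv1$. A sequence is \emph{tame} if an automorphism sends its $j$-th term to $je_1=(j,0,\dots,0)$ for every $j$, and \emph{very tame} if a volume preserving automorphism does. A map $F\colon X\to\Aut(\C^n)$ is \emph{holomorphic} if $F_x(z)$ is holomorphic in $(x,z)$. Homotopies in $\Aut(\C^n)$ refer to the compact-open topology. Complex spaces are second countable and, as in \cite{U}, reduced. The Jacobian hypothesis appears in \cite{U} with the exponent $m_j+1$; the weaker one above suffices.

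The proof in \cite{U} factors the linear parts into elementary matrices, using the deep solution of the holomorphic Vaserstein problem by Ivarsson and Kutzschebauch \cite{IK}. It continues with an induction on the order of the jet and another on the points, and it relies on the nonparametric theorem \cite{BF} and on a convergence lemma from \cite{KR}. The symplectic analogue \cite{AHKS} is proved along the same lines. Finitely many jets tangent to the identity had been treated earlier by Kutzschebauch and Lodin \cite{KL}.

Closest to our approach is the work of Ramos-Peon and Ugolini \cite{RU}, who build on that of Kutzschebauch and Ramos-Peon \cite{KR}. They interpolate at finitely many points of any Stein manifold with the density property. In place of a factorization they use Gromov's Oka principle, the parametric Anders\'en-Lempert theorem, and an induction in which a homotopy of jets has to be rebuilt at each step. We take from these two papers the idea of following a homotopy of jets by flows of complete vector fields.

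None of the results just mentioned is used below. Apart from basic function theory we need only the following classical fact; see also \cite[\S5.3]{Fbook}.

\begin{theorem}[Grauert \cite{G}]\label{grauert}
A topologically trivial holomorphic vector bundle over a Stein space is holomorphically trivial.
\end{theorem}

Let us sketch the proof. Theorem \ref{grauert} is applied once, to join each $Q^j$ to the identity matrix by a path which is holomorphic in $(x,t)\in X\times\C$. We then interpolate whole paths of jets instead of their endpoints. A path, unlike its endpoint, has a logarithmic derivative. This derivative lies in a vector space spanned by jets of complete vector fields, so Euler's method gives an explicit approximate solution, which is small when the data are small. Since paths form a group and taking jets is a homomorphism, an open mapping argument then gives an exact solution.

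The individual tools are known. The use of Euler's method and the spanning argument in Lemma \ref{lift} come from \cite{A,AL,FR}. Forstneri\v c and L\'arusson \cite{FL} combined them with Grauert's Oka principle and the rescaling in \eqref{eq:path} to approximate families of automorphisms. Cutting off a shear by a function of one variable is the device of \cite{F99,BF,U}. Lemma \ref{open} is a form of the open mapping theorem for groups \cite{P,B}, and complete metrics on automorphism groups serve for Baire category arguments in \cite{KK,KR}. We prove what we need of all of these. Our contribution is to apply them to groups of holomorphic paths.

Section \ref{sec:main} contains the proof. In Section \ref{sec:gen} we comment on other parameter spaces and on symplectic jets.

\section{Main results}\label{sec:main}

Until the proof of Theorem \ref{interpol}, $X$ is any complex space, $n>1$, $a_j=je_1$, and the integers $m_j\in\N$ are fixed. We treat the general case and the \emph{volume case} together.

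\begin{definition}
Let $G_j$ be the group $J^{m_j}_{a_j,a_j}(\C^n)$ under composition of jets, and let $\fg_j$ be the space of polynomial vector fields of degree at most $m_j$ which vanish at $a_j$. In the volume case we keep only the jets with $JP=1+O(|z-a_j|^{m_j})$ and the fields of divergence zero.
\end{definition}

The faithful action $u\mapsto u\circ P^{-1}$ on $m_j$-jets of functions at $a_j$ embeds $G_j$ holomorphically in a general linear group. By this embedding and its differential, we regard the elements of $G_j$ and $\fg_j$ as matrices. The velocity of a curve in $G_j$ at the identity $I$ belongs to $\fg_j$. Indeed, in the volume case differentiation of the Jacobian shows that its divergence is $O(|z-a_j|^{m_j})$, and this divergence has degree less than $m_j$. If a complete vector field has the $m_j$-jet $\xi\in\fg_j$ at $a_j$, then the jets of its flow form the one-parameter group $\exp(s\xi)$.

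\begin{definition}
Let $\cH$ be the group of holomorphic maps $F\colon X\times\C\to\Aut(\C^n)$ such that $F_{x,0}=\Id$, every $F_{x,t}$ fixes every $a_j$, and, in the volume case, $JF_{x,t}\equiv1$. Let $\Gamma$ be the group of sequences $A=(A^j)_{j\in\N}$ of holomorphic maps $A^j\colon X\times\C\to G_j$ with $A^j_{x,0}=I$. The group operations are pointwise. Let
\[
\pi\colon\cH\to\Gamma
\]
be the homomorphism whose $j$-th component takes the $m_j$-jet at $a_j$.
\end{definition}

Locally uniform convergence of each component makes $\Gamma$ a metrizable topological group. For $F\in\cH$ the inverse $F^{-1}$ is holomorphic by the implicit function theorem, and locally uniform convergence of both $F$ and $F^{-1}$ makes $\cH$ a topological group. If $\rho$ is a complete metric for locally uniform convergence of holomorphic maps $X\times\C\times\C^n\to\C^n$, then
\[
\rho(F,\widetilde F)+\rho(F^{-1},\widetilde F^{-1})
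\]
is a complete metric on $\cH$, because limits of mutually inverse maps are mutually inverse. The Cauchy estimates show that $\pi$ is continuous.

Theorem \ref{interpol} will follow from the next statement.

\begin{proposition}\label{main}
The homomorphism $\pi\colon\cH\to\Gamma$ is surjective.
\end{proposition}

We need two elementary lemmas, which are proved at the end of the section. By a \emph{lift} of $\xi\in\fg_j$ we mean a complete holomorphic vector field on $\C^n$ whose $m_j$-jet at $a_j$ is $\xi$ and whose $m_i$-jet at $a_i$ is zero for every $i\ne j$. In the volume case its flow must also preserve volume.

\begin{lemma}\label{lift}
Each $\fg_j$ has a basis $\Xi_j$ whose elements admit lifts that are arbitrarily small on the ball $|z|\le j/2$.
\end{lemma}

\begin{lemma}\label{open}
Let $\pi\colon\cH\to\Gamma$ be any continuous homomorphism from a completely metrizable topological group to a metrizable one. Suppose that $\pi(\cH)$ is dense, and that $\overline{\pi(U)}$ is a neighborhood of $1$ for every neighborhood $U$ of $1$. Then $\pi$ is surjective.
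\end{lemma}

\begin{proof}[Proof of Proposition \ref{main}]
We verify the two hypotheses of Lemma \ref{open}. Given $A\in\Gamma$, expand its logarithmic derivatives, which take values in the spaces $\fg_j$:
\[
B^j:=\frac{\partial A^j}{\partial t}\,(A^j)^{-1}=\sum_{\xi\in\Xi_j}c_\xi\,\xi,\qquad c_\xi\in\mathcal O(X\times\C).
\]
(We regard the sets $\Xi_j$ as disjoint.) Each $c_\xi$ depends continuously on $A$ by the Cauchy estimates, and it vanishes when $A=1$.

Choose a lift $W_\xi$ of each $\xi$, and let $\varphi_\xi^s$ be its flow. For $N\in\N$ put $t_p=pt/N$. For $0\le p<N$ let $S_p$ be the composition, in some fixed order, of the automorphisms
\[
\varphi_\xi^{(t/N)\,c_\xi(x,t_p)},\qquad \xi\in\Xi_1\cup\dots\cup\Xi_N.
\]
Then $F^N_{x,t}=S_{N-1}\circ\dots\circ S_0$ defines an element $F^N\in\cH$.

\smallskip
\emph{Step 1: for any choice of lifts, $\pi(F^N)\to A$.} Fix $j$ and let $N\ge j$. The following estimates are uniform in $p$ and locally uniform in $(x,t)$. Only the factors with $\xi\in\Xi_j$ contribute to the jet $\Sigma_p\in G_j$ of $S_p$ at $a_j$, so
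\[
\Sigma_p=I+\tfrac tN B^j_{x,t_p}+O(N^{-2}).
\]
For $A_p=A^j_{x,t_p}$, Taylor's formula therefore gives $A_{p+1}=\Sigma_pA_p+O(N^{-2})$, that is, $A_{p+1}^{-1}\Sigma_pA_p=I+O(N^{-2})$. Multiplying these $N$ relations and using $A_0=I$, we obtain
\[
(A^j_{x,t})^{-1}\,\Sigma_{N-1}\cdots\Sigma_0=I+O(N^{-1}).
\]
This proves the claim. In particular, $\pi(\cH)$ is dense.

\smallskip
\emph{Step 2: $\overline{\pi(U)}$ is a neighborhood of $1$.} It is enough to consider
\[
U=\{F\in\cH:\ |F^{\pm1}_{x,t}(z)-z|<\varepsilon\ \text{ for } x\in T,\ |t|\le R,\ |z|\le R\},
\]
where $T\subset X$ is compact, $R>0$ and $0<\varepsilon<1$. All the maps $F^N$ lie in $U$ provided that
\begin{equation}\label{eq:length}
\sum_{j\in\N}\ \sum_{\xi\in\Xi_j} R\,\sup_{x\in T,\,|t|\le R}|c_\xi(x,t)|\ \sup_{|z|\le R+1}|W_\xi(z)|<\varepsilon .
\end{equation}
Indeed, both $F^N_{x,t}$ and its inverse move a point along a path made of flow segments. Each $W_\xi$ is followed at most $N$ times, each time for a complex time of modulus at most $(R/N)\sup|c_\xi|$. Hence, as long as the path stays in the ball of radius $R+1$, its length is at most the sum in \eqref{eq:length}. Since $\varepsilon<1$, a path starting in the ball of radius $R$ cannot leave the larger ball, and so its whole length is less than $\varepsilon$.

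Now fix, independently of $A$, lifts of the finitely many $\xi\in\Xi_j$ with $j<2R+2$. The set $\Omega$ of those $A$ for which these $\xi$ contribute less than $\varepsilon/2$ to \eqref{eq:length} is a neighborhood of $1$ in $\Gamma$. Let $A\in\Omega$. For the remaining $j$ we have $R+1\le j/2$, so by Lemma \ref{lift} the remaining lifts can be chosen so small that together they also contribute less than $\varepsilon/2$. Then $F^N\in U$ for all $N$, and Step 1 gives $A\in\overline{\pi(U)}$. Thus $\Omega\subset\overline{\pi(U)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interpol}]
The derivative at $a_j$ is a continuous map $\Aut(\C^n)\to GL_n(\C)$, so (a) implies (b).

Assume (b). Choose automorphisms $\Phi,\Psi$, volume preserving in the volume case, with $\Phi(a_j)=\Psi(b_j)=je_1$. The jets of $\Psi\circ P^j_x\circ\Phi^{-1}$ satisfy the same hypotheses, and a solution $F$ for them gives the solution $\Psi^{-1}\circ F_x\circ\Phi$ of the original problem. We may thus assume that $a_j=b_j=je_1$, so that $P^j$ takes values in $G_j$.

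Fix $j$ and write $Q=Q^j$. The identification $(x,t,v)\sim(x,t+1,Q_xv)$ on $X\times\C\times\C^n$ defines a holomorphic vector bundle over the Stein space $X\times(\C/\Z)\cong X\times\C^*$. Its frames are the maps $M\colon X\times\C\to GL_n(\C)$ with
\[
M(x,t+1)=Q_xM(x,t).
\]
Since $GL_n(\C)$ is path connected, (b) provides a homotopy $q_s\colon X\to GL_n(\C)$ from $q_0=I$ to $q_1=Q$. A continuous frame is then given by $M(x,t)=(Q_x)^kq_s(x)$, where $\operatorname{Re}t=k+s$, $k\in\Z$, $0\le s\le1$. By Theorem \ref{grauert} there is a holomorphic frame $M$. The holomorphic map $L(x,t)=M(x,t)M(x,0)^{-1}$ satisfies
\begin{equation}\label{eq:L}
L(x,0)=I,\qquad L(x,1)=Q_x .
\end{equation}
In the volume case $\det Q\equiv1$, and we divide the first column of $L$ by $\det L$. This preserves \eqref{eq:L} and makes $\det L\equiv1$.

In the coordinate $w=z-a_j$ on source and target, write $P^j_x=Q_x\widetilde P_x$ with $\widetilde P_x(w)=w+O(|w|^2)$, and put
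\begin{equation}\label{eq:path}
A^j_{x,t}(w)=L(x,t)\cdot t^{-1}\widetilde P_x(tw).
\end{equation}
The second factor is a polynomial in $t$, equals $w$ at $t=0$, and has Jacobian $(J\widetilde P_x)(tw)$. So in both cases $A^j\colon X\times\C\to G_j$ is holomorphic, with $A^j_{x,0}=I$ and $A^j_{x,1}=P^j_x$.

By Proposition \ref{main} there is $F\in\cH$ with $\pi(F)=(A^j)_{j\in\N}$. The family $x\mapsto F_{x,1}$ has the required jets and preserves volume in the volume case. The maps $F_{x,t}$, $0\le t\le1$, form a homotopy from the identity to this family.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lift}]
Put $w=z-a_j$, and let $\Lambda$ be the set of linear forms $\lambda$ on $\C^n$ with $\lambda(e_1)=1$ and $\|\lambda\|<2$. The powers $\lambda(w)^d$, $\lambda\in\Lambda$, span the homogeneous polynomials of degree $d$: differentiating $(w_1+s_2w_2+\dots+s_nw_n)^d$ with respect to $s$ at $s=0$ yields a nonzero multiple of each monomial. We claim that $\fg_j$ is spanned by the fields
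\begin{equation}\label{eq:shear}
\xi=\lambda(w)^{r-1}\mu(w)\,v,\qquad 1\le r\le m_j,\quad\lambda\in\Lambda,\quad v\in\ker\lambda,
\end{equation}
where $\mu$ is any linear form in the general case, and $\mu=\lambda$ in the volume case.

Let $V\in\fg_j$ be homogeneous of degree $r$ in $w$. The field \eqref{eq:shear} has divergence $\mu(v)\lambda(w)^{r-1}$, and $\ker\lambda\neq0$ since $n>1$. After subtracting such fields we may therefore assume $\dv V=0$ in the general case too. For $h_{ik}=w_kV_i-w_iV_k$, Euler's identity then gives $\sum_k\partial_kh_{ik}=(n+r-1)V_i$. Hence
\[
(n+r-1)V=\sum_{i<k}\bigl((\partial_kh_{ik})\,e_i-(\partial_ih_{ik})\,e_k\bigr).
\]
Writing each $h_{ik}$ as a linear combination of powers $\lambda(w)^{r+1}$, we express $V$ as a linear combination of fields $\lambda(w)^r\bigl(\lambda(e_k)e_i-\lambda(e_i)e_k\bigr)$. These have the form \eqref{eq:shear} with $\mu=\lambda$, which proves the claim. Choose $\Xi_j$ among the fields \eqref{eq:shear}.

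By the Weierstrass theorem there is an entire function $\theta$ with $\theta(j)=1$ and with a zero of order $m_i+1$ at each $i\in\N\setminus\{j\}$. For $\nu\in\N$ set
\[
\chi_\nu(\zeta)=1-\bigl(1-(\zeta/j)^\nu\,\theta(\zeta)\bigr)^{m_j+1}.
\]
Then $\chi_\nu(\zeta)=1+O(|\zeta-j|^{m_j+1})$, $\chi_\nu$ is divisible by $\theta$, and $\chi_\nu\to0$ locally uniformly on $|\zeta|<j$ as $\nu\to\infty$.

For $\xi$ as in \eqref{eq:shear}, let $W=\chi_\nu(\lambda(z))\,\xi$. This field has the required jets because $\lambda(a_i)=i$. It tends to zero uniformly on $|z|\le j/2$ as $\nu\to\infty$ because $\|\lambda\|<2$. It is complete because it is tangent to the hyperplanes $\lambda=\mathrm{const}$ and affine on each of them. Finally, if $\mu=\lambda$, its flow consists of the shears $z\mapsto z+sW(z)$, which preserve volume.
\end{proof}

\begin{proof}[Proof of Lemma \ref{open}]
Fix a metric $d_\Gamma$ on $\Gamma$ and a complete metric $d$ on $\cH$. Replacing $d(h,h')$ by $d(h,h')+d_\Gamma(\pi(h),\pi(h'))$, we may assume that $\pi$ does not increase distances. Let $D_k(h)$ be the open ball of radius $2^{-k}$ about $h\in\cH$, and put $C_k(h)=\overline{\pi(D_k(h))}$. By the hypothesis and translation, $C_k(h)$ is a neighborhood of $\pi(h)$.

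Given $\gamma\in\Gamma$, we construct $f_k,g_k\in\cH$ with
\begin{equation}\label{eq:bf}
\pi(f_k)\in\gamma\,C_k(g_k).
\end{equation}
Take $g_0=1$; then $f_0$ exists by density. Suppose \eqref{eq:bf} holds for $k$. Then the neighborhood $C_k(f_k)$ of $\pi(f_k)$ contains a point $\gamma\pi(g_{k+1})$ with $g_{k+1}\in D_k(g_k)$. As this point lies in the closure of $\pi(D_k(f_k))$, its neighborhood $\gamma\,C_{k+1}(g_{k+1})$ contains a point $\pi(f_{k+1})$ with $f_{k+1}\in D_k(f_k)$. This is \eqref{eq:bf} for $k+1$.

Both sequences are Cauchy; let $f$ and $g$ be their limits. By \eqref{eq:bf} we have $d_\Gamma(\gamma^{-1}\pi(f_k),\pi(g_k))\le2^{-k}$. Hence $\gamma^{-1}\pi(f)=\pi(g)$, that is, $\gamma=\pi(fg^{-1})$.
\end{proof}

\section{Possible generalizations}\label{sec:gen}

The assumptions on $X$ were used only to find the matrix function $L$ in \eqref{eq:L}. Call a holomorphic map from $X$ to $GL_n(\C)$ or to $\Aut(\C^n)$ \emph{holomorphically nullhomotopic} if it is the restriction to $t=1$ of a holomorphic map from $X\times\C$ to the same group which is constant on $t=0$.

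\begin{corollary}
Theorem \ref{interpol} holds for every complex space $X$ if ``nullhomotopic'' is replaced by ``holomorphically nullhomotopic'' in {\rm(a)} and {\rm(b)}.
\end{corollary}

\begin{proof}
If $L_0$ is such a homotopy from a constant matrix $e^C$ to $Q^j$, then $L(x,t)=e^{(t-1)C}L_0(x,t)$ satisfies \eqref{eq:L}. The rest of the proof is unchanged.
\end{proof}

The method also applies to the symplectic jets studied in \cite{AHKS}. There $\fg_j$ consists of Hamiltonian fields, so it is spanned by the fields with Hamiltonians $\lambda(w)^{r+1}$, $\lambda\in\Lambda$, $1\le r\le m_j$. These have the form \eqref{eq:shear} with $\mu=\lambda$, and their lifts $W$ are again Hamiltonian. Grauert's theorem for principal bundles \cite{G} provides $L$ with values in the symplectic group, and the path \eqref{eq:path} then consists of symplectic jets. Thus no factorization theorem is needed in that setting either.

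\begin{thebibliography}{99}

\bibitem{A}
E.~Anders\'en.
Volume-preserving automorphisms of $\C^n$.
\emph{Complex Variables Theory Appl.}, 14:223--235, 1990.

\bibitem{AL}
E.~Anders\'en and L.~Lempert.
On the group of holomorphic automorphisms of $\C^n$.
\emph{Invent. Math.}, 110:371--388, 1992.

\bibitem{AHKS}
R.~B. Andrist, G.~Huang, F.~Kutzschebauch, and J.~Schott.
Parametric symplectic jet interpolation.
arXiv:2407.17581, 2024.

\bibitem{B}
L.~G. Brown.
Note on the open mapping theorem.
\emph{Pacific J. Math.}, 38:25--28, 1971.

\bibitem{BF}
G.~T. Buzzard and F.~Forstneri\v c.
An interpolation theorem for holomorphic automorphisms of $\C^n$.
\emph{J. Geom. Anal.}, 10:101--108, 2000.

\bibitem{F99}
F.~Forstneri\v c.
Interpolation by holomorphic automorphisms and embeddings in $\C^n$.
\emph{J. Geom. Anal.}, 9:93--117, 1999.

\bibitem{Fbook}
F.~Forstneri\v c.
\emph{Stein manifolds and holomorphic mappings}.
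Second edition, Springer, Cham, 2017.

\bibitem{FL}
F.~Forstneri\v c and F.~L\'arusson.
Oka properties of groups of holomorphic and algebraic automorphisms of complex affine space.
\emph{Math. Res. Lett.}, 21:1047--1067, 2014.

\bibitem{FR}
F.~Forstneri\v c and J.-P. Rosay.
Approximation of biholomorphic mappings by automorphisms of $\C^n$.
\emph{Invent. Math.}, 112:323--349, 1993.

\bibitem{G}
H.~Grauert.
Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen.
\emph{Math. Ann.}, 135:263--273, 1958.

\bibitem{IK}
B.~Ivarsson and F.~Kutzschebauch.
Holomorphic factorization of mappings into $\mathrm{SL}_n(\C)$.
\emph{Ann. of Math. (2)}, 175:45--69, 2012.

\bibitem{KK}
S.~Kaliman and F.~Kutzschebauch.
On the present state of the Anders\'en-Lempert theory.
In \emph{Affine algebraic geometry}, CRM Proc. Lecture Notes 54, pages 85--122. Amer. Math. Soc., 2011.

\bibitem{KL}
F.~Kutzschebauch and S.~Lodin.
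Holomorphic families of nonequivalent embeddings and of holomorphic group actions on affine space.
\emph{Duke Math. J.}, 162:49--94, 2013.

\bibitem{KR}
F.~Kutzschebauch and A.~Ramos-Peon.
An Oka principle for a parametric infinite transitivity property.
\emph{J. Geom. Anal.}, 27, 2017. arXiv:1401.0093.

\bibitem{P}
B.~J. Pettis.
On continuity and openness of homomorphisms in topological groups.
\emph{Ann. of Math. (2)}, 52:293--308, 1950.

\bibitem{RU}
A.~Ramos-Peon and R.~Ugolini.
Parametric jet interpolation for Stein manifolds with the density property.
\emph{Internat. J. Math.}, 30, 2019. arXiv:1901.02289.

\bibitem{RR}
J.-P. Rosay and W.~Rudin.
Holomorphic maps from $\C^n$ to $\C^n$.
\emph{Trans. Amer. Math. Soc.}, 310:47--86, 1988.

\bibitem{U}
R.~Ugolini.
A parametric jet-interpolation theorem for holomorphic automorphisms of $\C^n$.
\emph{J. Geom. Anal.}, 27, 2017. arXiv:1606.04312.

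\bibitem{V}
D.~Varolin.
The density property for complex manifolds and geometric structures. II.
\emph{Internat. J. Math.}, 11:837--847, 2000.

\end{thebibliography}

\end{document}
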